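# Translation Functors and Application to Tensor Ideals of the Quantum Supergroup $U_q(\mathfrak{gl}(m|n))$

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper determines the thick tensor ideals of finite-dimensional modules over $U_q(\mathfrak{gl}(m|n))$, for all $m,n$ and every non-zero complex $q$ that is not a root of unity. We then prove the generalized Kac–Wakimoto conjecture for these quantum supergroups.

The modules in question are not semisimple, and in general the indecomposable ones cannot be listed. One asks instead when one module can be built from another by tensor products, extensions and direct summands. The answer is recorded by the thick tensor ideals of the stable category, or equivalently by its spectrum in the sense of Balmer [1].

For the Lie superalgebra $\mathfrak{gl}(m|n)$ this problem was solved by Boe, Kujawa and Nakano [4]; see also Hamil and Nakano [14]. For ideals generated by simple modules there is a finer statement, proposed by Geer, Kujawa and Patureau-Mirand [10] as the generalized Kac–Wakimoto conjecture. It says that such an ideal carries a modified dimension, whose vanishing is governed by atypicality. Serganova [22] proved it for $\mathfrak{gl}(m|n)$, and Kujawa [17] for $\mathfrak{osp}(m|2n)$.

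These proofs use the geometry of the odd part of the Lie superalgebra, which has no evident quantum counterpart. Geer's theorem [9] compares quantum and classical tensor products, but only for a formal parameter. Modified dimensions of typical quantum modules were constructed by Geer and Patureau-Mirand [11]. We know of no published classification of the ideals for $U_q(\mathfrak{gl}(m|n))$, nor of a treatment of its modified dimensions in every degree of atypicality.

The paper has two parts. In the first we show that being a tensor ideal can be tested on very few functors. Section 1 collects facts on Kac modules. Section 2 constructs an equivalence of abelian categories between quantum and classical modules, commuting with tensoring by the natural module $V$, its dual and the Berezinian (Theorem 2.3). The method is that of Brundan and Stroppel [7] and of Brundan, Losev and Webster [6]. This equivalence comes with no monoidal structure. What compensates for that is Theorem 3.3: tensor products of $V$, $V^*$ and powers of the Berezinian generate the bounded derived category. It is a categorical counterpart of the description of the Grothendieck ring by Sergeev and Veselov [23].

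The second part is Section 4. Using the classical theorem of [4], we show that the thick tensor ideals correspond to the specialization closed subsets of an explicit space, independent of $q$ (Theorem 4.2). Theorem 4.5 then proves the quantum form of the generalized Kac–Wakimoto conjecture. Roots of unity and positive characteristic are not treated.

## 1. Kac Modules and Projective Modules

The ground field is $\mathbb C$. Fix $m,n\ge1$ and put $r=\min(m,n)$. The parameter $q\in\mathbb C^\times$ is either $1$ or not a root of unity. Let $U=U_q(\mathfrak{gl}(m|n))$, with Chevalley generators $e_i,f_i$, of which only $e_m,f_m$ are odd. For $q=1$ we mean the enveloping algebra.

The weight lattice has an orthogonal basis $\varepsilon_1,\dots,\varepsilon_{m+n}$, where $(\varepsilon_i,\varepsilon_i)=1$ for $i\le m$ and $-1$ for $i>m$. Let $\rho$ be the usual graded half sum of positive roots. Write $|\lambda|=\lambda_1+\dots+\lambda_m$.

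Let $\mathcal F_q$ be the category of finite-dimensional weight modules with weights in this lattice, in which the weight space of $\lambda$ has parity $\sum_{i>m}\lambda_i$. Allowing both parities only adds a second copy of $\mathcal F_q$. This is a ribbon category [16], with braiding $c$ and twist $\theta$.

Let $V$ be the natural module. A *mixed tensor* is a tensor product of copies of $V$ and $V^*$. The *Berezinian* $B$ is the one-dimensional module of weight $(1^m\,|\,(-1)^n)$.

To a dominant weight $\lambda$ we attach the integers
$$a_j=\lambda_j-j+1\quad(1\le j\le m),\qquad b_l=-\lambda_{m+l}+l-m\quad(1\le l\le n).$$
This identifies dominant weights with pairs of subsets $A_\lambda=\{a_j\}$, $B_\lambda=\{b_l\}$ of $\mathbb Z$, of sizes $m$ and $n$. We have
$$(\lambda+\rho,\varepsilon_j)=a_j+(\rho,\varepsilon_1),\qquad(\lambda+\rho,\varepsilon_{m+l})=b_l+(\rho,\varepsilon_1).\tag{1}$$
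The *atypicality* of $\lambda$ is $\#(A_\lambda\cap B_\lambda)$. The weight is *typical* if this number is zero.

Let $U^0$ be the subalgebra generated by the torus and the even generators. Its finite-dimensional weight modules are semisimple, with simple objects $L^0(\lambda)$. Let $U^+$ and $U^-$ be the Hopf subalgebras obtained by adjoining $e_m$ and $f_m$ respectively. The PBW theorem gives $U=\Lambda^-\otimes U^0\otimes\Lambda^+$, where $\Lambda^\pm$ are quantum exterior algebras of dimension $2^{mn}$.

The *Kac module* is $K(\lambda)=U\otimes_{U^+}L^0(\lambda)$. A *Kac flag* is a filtration with Kac modules as quotients. In the following statement, (i)–(iii) are standard consequences of the PBW theorem and the tensor identity. Part (iv) is Kac's criterion, extended to $U_q$ by R. B. Zhang.

**1.1.** [24] *(i) $K(\lambda)$ has a simple top $L(\lambda)$, and these are all the simple modules. The characters of the $K(\lambda)$ are linearly independent and do not depend on $q$.*

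*(ii) A module has a Kac flag if and only if it is free over $\Lambda^-$; hence this property passes to direct summands. The module $K(\lambda)\otimes M$ has a Kac flag in which $K(\mu)$ occurs $[L^0(\lambda)\otimes M:L^0(\mu)]$ times.*

*(iii) The module $U\otimes_{U^0}L^0(\lambda)$ is projective. Its summand $P(\lambda)$, the projective cover of $L(\lambda)$, has a Kac flag consisting of one $K(\lambda)$ and of modules $K(\mu)$ with $|\mu|>|\lambda|$.*

*(iv) $K(\lambda)$ is simple if and only if $\lambda$ is typical.*

As in every tensor category, projective modules are injective, and they remain projective after tensoring with any module.

**Lemma 1.2.** *Let $\kappa$ be typical. Then $K(\kappa)$ is projective. Every indecomposable projective module is a direct summand of $K(\kappa)\otimes M$ for some mixed tensor $M$.*

*Proof.* Put $K=K(\kappa)$ and $L^0=L^0(\kappa)$. The simple module $K^*$ has $(L^0)^*$ as its component of lowest degree. Hence it is a quotient of $U\otimes_{U^-}(L^0)^*$, and the two are equal by dimension. So the restriction of $K^*$ to $U^+$ is $U^+\otimes_{U^0}(L^0)^*$. Two applications of the tensor identity give
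$$K\otimes K^*\cong U\otimes_{U^0}\bigl(L^0\otimes(L^0)^*\bigr).$$
This is projective. So is $K$, being a summand of $K\otimes K^*\otimes K$.

Let $\lambda$ be dominant. The even subspace of $V$ is killed by $e_m$, so $V^{\otimes m}$ contains a highest weight vector of weight $\varepsilon_1+\dots+\varepsilon_m$. For large $s$ the weight $\mu=\lambda+s(\varepsilon_1+\dots+\varepsilon_m)$ is typical. The simple projective module $K(\mu)$ is then a composition factor of $L(\lambda)\otimes V^{\otimes sm}$. By adjunction, $K(\mu)\otimes(V^*)^{\otimes sm}$ maps onto $L(\lambda)$, so it has $P(\lambda)$ as a summand.

Finally, by 1.1(ii), $K(\mu)$ occurs in a Kac flag of $K\otimes M$ for some mixed tensor $M$. Being projective and injective, it is a direct summand. ∎

## 2. Translation Functors on $\mathcal F_q$

The exact functors $F=-\otimes V$ and $E=-\otimes V^*$ are biadjoint. Define $x\in\operatorname{End}F$ by $x_M=c_{V,M}c_{M,V}$ if $q\ne1$, and by the Casimir tensor if $q=1$. Together with $c_{V,V}$, it defines an action on $F^d$ of the affine Hecke algebra with parameter $q^2$, or of its degenerate version.

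Put $z(\lambda)=(\lambda,\lambda+2\rho)$. On $K(\lambda)$ the twist acts by $q^{z(\lambda)}$; for $q=1$ we use the Casimir operator, which acts by $z(\lambda)$. Taking generalized eigenspaces decomposes $\mathcal F_q$ into summands indexed by the values of $z$.

Let $F_i$ be the component of $F$ that raises $z$ by $2i+z(\varepsilon_1)$. Let $E_i$ be the component of $E$ that lowers it by the same amount. These functors are biadjoint. Moreover $F_i$ is the generalized eigenspace of $x$ for the eigenvalue $q^{2i}$, or $i$ when $q=1$.

From (1),
$$z(\lambda+\varepsilon_j)-z(\lambda)-z(\varepsilon_1)=\begin{cases}2a_j,&j\le m,\\2(b_l-1),&j=m+l.\end{cases}$$
By 1.1(ii), $F=\bigoplus_{i\in\mathbb Z}F_i$, and $F_iK(\lambda)$ has a Kac flag with at most two factors. One is obtained by replacing $i$ with $i+1$ in $A_\lambda$, and the other by replacing $i+1$ with $i$ in $B_\lambda$. Each is present when the replacement is possible without repetition. The functor $E_i$ makes the reverse replacements.

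Thus the classes of Kac modules span the $\mathfrak{sl}_\infty$-module
$$\textstyle\bigwedge^m\mathbb C^\infty\otimes\bigwedge^n(\mathbb C^\infty)^\vee,$$
where $\vee$ denotes the restricted dual. The class of $K(\lambda)$ has weight $\sum_{a\in A_\lambda}\delta_a-\sum_{b\in B_\lambda}\delta_b$. For typical $\lambda$ this weight space is one-dimensional.

By 1.1(iii), the classes of the $P(\lambda)$ are linearly independent in this module. They span an integrable submodule. By Lemma 1.2, each $P(\lambda)$ is a summand of a word in the $E_i,F_i$ applied to a typical Kac module, so its class is a weight vector. Therefore $\mathcal F_q$ is an $\mathfrak{sl}_\infty$-categorification in the sense of [8, 19, 6].

The isomorphisms of Brundan–Kleshchev [5] and Rouquier [19, §3.2] turn $x$ and $c_{V,V}$ into transformations
$$y:F_i\to F_i,\qquad\psi:F_iF_j\to F_jF_i.$$
They satisfy the relations of the quiver Hecke algebra of type $A_\infty$, which do not involve $q$. We use Rouquier's formulas. In them $x$ and its eigenvalues enter only through ratios, or through differences when $q=1$.

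Let $\beta=B\otimes-$. Then $x_{B\otimes M}=q^2(1\otimes x_M)$, or $1+1\otimes x_M$ when $q=1$. Consequently
$$\beta F_i=F_{i+1}\beta,\quad\text{compatibly with }y\text{ and }\psi.\tag{2}$$

Let $I=\{s,\dots,t\}$ be an interval with at least $m+n$ elements. Let $K_I$ be the typical Kac module with
$$A_\lambda=\{s,\dots,s+m-1\},\qquad B_\lambda=\{t+2-n,\dots,t+1\}.$$
It is simple and projective, and $E_iK_I=0$ for all $i\in I$. For a word $\mathbf i$ in the alphabet $I$, write $F_{\mathbf i}$ for the corresponding composite of the $F_i$. Let $\mathcal P_I^q$ be the category of direct summands of finite direct sums of the modules $F_{\mathbf i}K_I$.

We need the theorem on minimal categorifications, due to Rouquier and to Kang–Kashiwara; compare [6, §2]. It applies to any object killed by all $E_i$, $i\in I$, whose endomorphism ring is $\mathbb C$. For $K_I$ it reads as follows.

**2.1.** [19, §5], [20, §4], [15] *The quiver Hecke algebra of $I$ on $d$ strands maps onto*
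$$\operatorname{End}\Bigl(\bigoplus_{\mathbf i\in I^d}F_{\mathbf i}K_I\Bigr).$$
*The kernel is the cyclotomic ideal attached to the weight of $K_I$. There are no non-zero morphisms between these modules for different $d$. The classes $[F_{\mathbf i}K_I]$ span $\mathbb Q\otimes K_0(\mathcal P_I^q)$.*

Call a linear functor $\Phi$ *$I$-equivariant* if it is equipped with isomorphisms $\Phi F_i\cong F_i\Phi$ for $i\in I$, commuting with $y$ and $\psi$.

**Lemma 2.2.** *(i) There is an $I$-equivariant equivalence $\Theta_I:\mathcal P_I^q\to\mathcal P_I^1$ sending $K_I$ to $K_I$.*

*(ii) Let $\Phi,\Phi':\mathcal P_I^q\to\mathcal F_1$ be $I$-equivariant. Every isomorphism $\Phi K_I\cong\Phi'K_I$ extends uniquely to an equivariant isomorphism $\Phi\cong\Phi'$.*

*(iii) If $I\subset J$, then $\mathcal P_I^q\subset\mathcal P_J^q$ and $\Theta_JK_I\cong K_I$. Every projective module belongs to $\mathcal P_J^q$ for large $J$.*

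*Proof.* By 2.1, the morphism spaces between the $F_{\mathbf i}K_I$ are the same quotients of quiver Hecke algebras for $q$ and for $1$. This identification respects the $F_i$, $y$ and $\psi$. Passing to direct sums and summands proves (i).

In (ii), an isomorphism $\alpha$ at $K_I$ must extend to $F_{\mathbf i}K_I$ as $F_{\mathbf i}\alpha$. These maps commute with $y$ and $\psi$, hence with all morphisms by 2.1.

For (iii), the rule for the $F_i$ gives a word $\mathbf j$ in $J$ such that $K_I$ occurs in a Kac flag of $F_{\mathbf j}K_J$. The weight space of $K_I$ is one-dimensional. Hence $F_{\mathbf j}K_J$ is a direct sum of copies of $K_I$, both for $q$ and for $1$. This proves the first two assertions.

Next, $\mathcal P_J^q$ is stable under $E_i$ for $i\in J$. Indeed, the relations of $\mathfrak{sl}_\infty$ express $[E_iF_{\mathbf j}K_J]$ as a combination of classes $[F_{\mathbf j'}K_J]$. Since the classes of indecomposable projectives are independent, every summand of $E_iF_{\mathbf j}K_J$ lies in $\mathcal P_J^q$. The last assertion now follows from Lemma 1.2. ∎

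**Theorem 2.3.** *There is an equivalence of abelian categories $\Theta:\mathcal F_q\to\mathcal F_1$ with*
$$\Theta F\cong F\Theta,\qquad\Theta E\cong E\Theta,\qquad\Theta\beta\cong\beta\Theta,\qquad\Theta L(\lambda)\cong L(\lambda).$$
*The character of $L(\lambda)$ does not depend on $q$.*

*Proof.* Take $I_N=\{-N,\dots,N\}$ for $N\ge m+n$. By Lemma 2.2, the restriction of $\Theta_{I_{N+1}}$ is equivariantly isomorphic to $\Theta_{I_N}$. Replacing the functors successively by isomorphic ones, we may assume that each extends the preceding one, together with its equivariant structure.

Their union is an equivalence between the categories of projective modules, equivariant for all $i\in\mathbb Z$. By taking cokernels it extends to an equivariant equivalence $\Theta:\mathcal F_q\to\mathcal F_1$. It commutes with $F$, hence with the adjoint $E$.

By (2), the functor $\Theta'=\beta^{-1}\Theta\beta$ is equivariant too. Since $\beta K_I=K_{I+1}$, we have $\Theta'K_I\cong K_I\cong\Theta K_I$. By Lemma 2.2(ii), on each $\mathcal P_{I_N}^q$ there is an equivariant isomorphism $\Theta\cong\Theta'$, unique up to a scalar. Normalize these isomorphisms to agree on one fixed non-zero projective module. They are then compatible, and give $\Theta\cong\Theta'$.

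The Kac flag multiplicities of $F_{\mathbf i}K_I$ are independent of $q$. By the last assertion of 2.1, $\Theta$ preserves the Kac flag multiplicities of every projective module. Then 1.1(iii) gives $\Theta P(\lambda)\cong P(\lambda)$, whence $\Theta L(\lambda)\cong L(\lambda)$.

Finally, $[L(\lambda):L^0(\nu)]$ is the multiplicity of $P(\lambda)$ in $U\otimes_{U^0}L^0(\nu)$. It is determined by the characters of these projective modules, which do not depend on $q$. ∎

## 3. Generators of the Derived Category

In this section $q=1$ and $G=GL(V)$, where $V=\mathbb C^{m|n}$ and we allow $m=0$ or $n=0$. For a subgroup $H$, let $D(H)$ be the bounded derived category of finite-dimensional rational supermodules.

A subcategory is *thick* if it is triangulated and closed under direct summands. Here we also require closure under parity change, and we omit parity changes from formulas. Write $\langle M_1,\dots,M_s\rangle$ for the thick subcategory generated by all tensor products of the $M_i$ and their duals. It is closed under tensor products and duals, and contains the symmetric powers of the $M_i$.

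For a parabolic subgroup $H$, the functor $R\operatorname{Ind}_H^G:D(H)\to D(G)$ computes the cohomology of the associated bundle on $G/H$. It is transitive and satisfies the tensor identity. We recall the cohomology of projective superspace.

**3.1.** [18] *Let $W$ have dimension $c|d$ with $c\ge1$, and let $\mathbb P(W)$ be the superscheme of even lines in $W$. The $GL(W)$-module $H^*(\mathbb P(W),\mathcal O(k))$ has a filtration with quotients*
$$S^k(W^*)\quad\text{and}\quad S^{d-c-k}(W)\otimes\operatorname{Ber}W.$$
*They lie in degrees $0$ and $c-1$ respectively. Negative symmetric powers are zero.*

The cohomology in the next lemma is a special case of a theorem of Sam and Snowden [21]. We include the short computation.

**Lemma 3.2.** *Let $m,n\ge1$, and let $P$ be the stabilizer of a subspace of dimension $1|1$. Then*
$$R\operatorname{Ind}_P^G\mathbb C\cong\bigoplus_{a=0}^{r-1}\mathbb C[-2a].$$

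*Proof.* The reduced space of $G/P$ is $\mathbb P^{m-1}\times\mathbb P^{n-1}$. Let $\ell_0,\ell_1$ be the tautological line bundles of the two factors, and $Q_0,Q_1$ the quotient bundles. Filter the structure sheaf by the powers of its nilradical. The associated graded sheaf is
$$\textstyle\bigwedge(\ell_0\otimes Q_1^*\oplus\ell_1\otimes Q_0^*)=\displaystyle\bigoplus_{a,b}\Omega^b(b-a)\boxtimes\Omega^a(a-b).$$
By Bott's formula, $\Omega^b(t)$ has no cohomology for $1\le t\le b$. So the terms with $a\ne b$ contribute nothing. Each term with $a=b<r$ contributes a trivial one-dimensional representation of the even group $G_0$, in degree $2a$.

The spectral sequence degenerates, as all these degrees are even. Thus the cohomology consists of trivial $G$-modules in degrees $0,2,\dots,2r-2$.

The self-extensions of the trivial module in degree $j$, of either parity, are given by $S^j(\mathfrak g_1^*)^{G_0}$ [3]. This space vanishes for odd $j$, because $\operatorname{diag}(-1_m,1_n)$ acts on $S^j(\mathfrak g_1^*)$ by $(-1)^j$. Hence all the truncation triangles of our complex split. ∎

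**Theorem 3.3.** $D(G)=\langle V,\operatorname{Ber}V\rangle$.

*Proof.* Put $\mathcal S=\langle V,\operatorname{Ber}V\rangle$ and use induction on $r$. If $r=0$, modules are semisimple and every simple module is a summand of a mixed tensor.

Let $r\ge1$. Choose $\ell\subset W\subset V$, of dimensions $1|0$ and $1|1$. Let $P_1$ be the stabilizer of $\ell$, let $P$ be that of $W$, and put $P_2=P_1\cap P$.

For any of these three groups $H$, call $N\in D(H)$ *good* if $R\operatorname{Ind}_H^GN\in\mathcal S$. Good objects form a thick subcategory. By the tensor identity, it is stable under tensoring with restrictions of objects of $\mathcal S$.

*Step 1.* By 3.1, all integer powers of $\ell$ are good for $P_1$. Hence so are all objects of $\langle V,\operatorname{Ber}V,\ell\rangle$. This subcategory contains $V/\ell$ and $\operatorname{Ber}(V/\ell)=\operatorname{Ber}V\otimes\ell^{-1}$.

*Step 2.* Let $\chi=\ell^a\otimes(W/\ell)^b$ with $a,b\in\mathbb Z$. The quotient $P_1/P_2$ is the projective superspace of odd lines in $V/\ell$. Apply 3.1 to $V/\ell$ with its parity reversed. It shows that
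$$R\operatorname{Ind}_{P_2}^{P_1}\chi\in\langle V/\ell,\operatorname{Ber}(V/\ell),\ell\rangle.$$
By Step 1 and transitivity, $\chi$ is good for $P_2$.

*Step 3.* Every $GL(W)$-module is good for $P$. Indeed, $P/P_2=\mathbb P(W)$ is affine, so $\operatorname{Ind}_{P_2}^P\chi$ is good by Step 2. By 3.1, these modules include
$$S^k(W)\otimes(\operatorname{Ber}W)^c\quad\text{and}\quad S^k(W^*)\otimes(\operatorname{Ber}W)^c\qquad(k>0,\ c\in\mathbb Z),$$
which are all the typical simple $GL(W)$-modules.

They also include, for each $c$, a module with composition factors $(\operatorname{Ber}W)^c$ and $(\operatorname{Ber}W)^{c+1}$. The trivial module is good by Lemma 3.2. Hence all powers of $\operatorname{Ber}W$ are good, and these are the remaining simple modules.

*Step 4.* It follows that all objects of
$$\mathcal T=\langle V,\operatorname{Ber}V,W,\operatorname{Ber}W\rangle\subset D(P)$$
are good. This subcategory contains $V/W$ and $\operatorname{Ber}(V/W)$. By the induction hypothesis it contains all $GL(V/W)$-modules. It contains all $GL(W)$-modules by the list in Step 3.

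Every simple $P$-module is the tensor product of a simple $GL(W)$-module and a simple $GL(V/W)$-module. Therefore $\mathcal T=D(P)$.

Now let $M\in D(G)$. Its restriction to $P$ is good, so
$$M\otimes R\operatorname{Ind}_P^G\mathbb C\cong R\operatorname{Ind}_P^G(M|_P)\in\mathcal S.$$
By Lemma 3.2, $M$ is a direct summand of this object. ∎

## 4. Tensor Ideals and Modified Dimensions for $U_q(\mathfrak{gl}(m|n))$

Let $\underline{\mathcal F}_q$ be the stable category, obtained by factoring out the morphisms that pass through projective modules. It is triangulated and monoidal. A *thick ideal* is a thick subcategory closed under tensoring with arbitrary objects.

A proper thick ideal is *prime* if it contains $M$ or $N$ whenever it contains $M\otimes N$. The prime ideals form the spectrum $\operatorname{Spc}\underline{\mathcal F}_q$. The sets $\{\mathcal P:M\notin\mathcal P\}$ are a basis of its closed sets.

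Let $\Gamma=(\mathbb C^\times)^r\rtimes S_r$ act on $(\mathbb C^2)^r$ by
$$(u_i,v_i)\mapsto(t_iu_i,t_i^{-1}v_i)$$
and by permuting the pairs. Let $\mathcal X$ be the set of non-zero closed $\Gamma$-stable cones in $(\mathbb C^2)^r$ which are not unions of two smaller such cones. Its closed subsets are the sets of members contained in a given closed $\Gamma$-stable cone.

The following theorem is due to Boe, Kujawa and Nakano. They identify $(\mathbb C^2)^r$ with the odd part of a detecting subalgebra.

**4.1.** [4] *There is a homeomorphism $\operatorname{Spc}\underline{\mathcal F}_1\cong\mathcal X$. Let $\operatorname{supp}_1M$ be the closed subset corresponding to $\{\mathcal P:M\notin\mathcal P\}$. Then*
$$Y\mapsto\{M:\operatorname{supp}_1M\subset Y\}$$
*is a bijection from the specialization closed subsets of $\mathcal X$ to the thick ideals of $\underline{\mathcal F}_1$.*

For $M\in\mathcal F_q$, put $\operatorname{supp}M=\operatorname{supp}_1\Theta M$.

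**Theorem 4.2.** *Let $q$ not be a root of unity.*

*(i) A thick subcategory of $\underline{\mathcal F}_q$ is an ideal if and only if it is stable under tensoring with $V$, $V^*$, $B$ and $B^{-1}$.*

*(ii) The map $Y\mapsto\{M:\operatorname{supp}M\subset Y\}$ is a bijection from the specialization closed subsets of $\mathcal X$ to the thick ideals of $\underline{\mathcal F}_q$.*

*(iii) We have $\operatorname{supp}(M\otimes N)=\operatorname{supp}M\cap\operatorname{supp}N$, and $\operatorname{Spc}\underline{\mathcal F}_q\cong\mathcal X$.*

*Proof.* The natural functor from the bounded derived category to the stable category is exact. So Theorem 3.3 shows that the modules $B^c\otimes M$, with $M$ a mixed tensor and $c\in\mathbb Z$, generate $\underline{\mathcal F}_1$ as a thick subcategory.

The equivalence $\Theta$ induces an equivalence of triangulated categories $\underline{\mathcal F}_q\to\underline{\mathcal F}_1$. It preserves the trivial module $L(0)$ and commutes with $E$, $F$ and $\beta^{\pm1}$. Hence the modules $B^c\otimes M$ generate $\underline{\mathcal F}_q$ too.

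For any thick subcategory $\mathcal I$, the objects $X$ with $\mathcal I\otimes X\subset\mathcal I$ form a thick subcategory closed under tensor products. This proves (i), and the same assertion for $q=1$. Consequently $\Theta$ maps thick ideals bijectively onto thick ideals, and (ii) follows from 4.1.

Write $(M)$ for the thick ideal generated by $M$. In either category,
$$(M\otimes N)=(M)\cap(N).$$
Indeed, if $X$ lies in the intersection, then $X\otimes X\in(M\otimes N)$, and $X$ is a summand of $X\otimes X^*\otimes X$. The other inclusion is clear.

It follows that $\Theta(M\otimes N)$ and $\Theta M\otimes\Theta N$ generate the same thick ideal. Thus they have the same support, and $\Theta$ matches prime ideals with prime ideals. It also matches the basic closed sets. This proves (iii). ∎

We turn to modified dimensions; from now on $q\ne1$. For a simple module $L$, let $\mathcal I_L\subset\mathcal F_q$ consist of the direct summands of the modules $L\otimes X$. A *trace* on $\mathcal I_L$ is a family of linear forms $\mathsf t_M$ on $\operatorname{End}M$, for $M\in\mathcal I_L$, such that
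$$\mathsf t_M(gf)=\mathsf t_N(fg),\qquad\mathsf t_{M\otimes X}(h)=\mathsf t_M(\operatorname{ptr}_Xh).$$
Here $f:M\to N$, $g:N\to M$, and $\operatorname{ptr}_X$ is the partial quantum trace. The *modified dimension* is $\mathsf d(M)=\mathsf t_M(\mathrm{id})$. The two axioms show that a trace on $\mathcal I_L$ is determined by $\mathsf d(L)$.

We use two known results. The first is due to Geer, Kujawa, Patureau-Mirand and Turaev, and the second to Serganova.

**4.3.** *(i)* [12, 10] *If $L$ is simple and $\operatorname{End}(L\otimes L)$ is commutative, then $\mathcal I_L$ has a trace with $\mathsf d(L)=1$.*

*(ii)* [22, 13] *Let $DS_k$ be the Duflo–Serganova functor from $\mathfrak{gl}(m|n)$-modules to $\mathfrak{gl}(m-k|n-k)$-modules. It kills the simple modules of atypicality less than $k$. If $\lambda$ has atypicality $k$, then*
$$DS_kL(\lambda)\cong L'\otimes C,\qquad\operatorname{sdim}C\ne0.$$
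*Here $C$ is a superspace with trivial action, and $L'$ is the typical simple module labelled, up to a common shift, by $A_\lambda\setminus B_\lambda$ and $B_\lambda\setminus A_\lambda$.*

The next argument uses the symmetry of the Hopf link, as in [11, 12]. Let $\omega_L(M)$ be the scalar by which $\operatorname{ptr}_M(c_{M,L}c_{L,M})$ acts on a simple module $L$. This endomorphism factors through $L\otimes M\otimes M^*$, so
$$\omega_L(M)\ne0\ \Longrightarrow\ L\text{ is a direct summand of }L\otimes M\otimes M^*.\tag{3}$$
Evaluation on a highest weight vector gives [11]
$$\omega_{L(\lambda)}(M)=\sum_\nu\operatorname{sdim}(M_\nu)\,q^{2(\lambda+\rho,\nu)}.\tag{4}$$

For $0\le k\le r$, let $Z_k$ be the simple module of highest weight $((n-k)^{m-k},0^k\,|\,0^n)$. This weight has atypicality $k$, and its two difference sets are intervals:
$$A_\lambda\setminus B_\lambda=\{n-m+1,\dots,n-k\},\qquad B_\lambda\setminus A_\lambda=\{k-m+1,\dots,n-m\}.\tag{5}$$

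The module $Z_k$ is the summand of a tensor power of $V$ attached to the rectangle with $m-k$ rows and $n-k$ columns. Tensor products of such summands are semisimple and obey the Littlewood–Richardson rule [2]. Therefore $Z_k\otimes Z_k$ is multiplicity free, and $Z_{k-1}\in\mathcal I_{Z_k}$ for $k\ge1$.

**Lemma 4.4.** *If $L$ is simple of atypicality $k$, then $\omega_L(Z_k)\ne0$ and $\omega_{Z_k}(L)\ne0$.*

*Proof.* Let $\lambda$ and $\mu$ have atypicality $k$. By Theorem 2.3, the supercharacter of $L(\mu)$ is the classical one. It is a homogeneous supersymmetric Laurent polynomial in $x_1,\dots,x_m,y_1,\dots,y_n$.

By (1) and (4), $\omega_{L(\lambda)}(L(\mu))$ is a power of $q$ times its value at $x_j=q^{2a_j}$, $y_l=q^{2b_l}$, where $a_j,b_l$ are the labels of $\lambda$. At this point $k$ of the $x_j$ coincide with $k$ of the $y_l$. Cancelling these pairs leaves the supercharacter of $DS_kL(\mu)$. By 4.3(ii) and the character formula for Kac modules, it has the form
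$$\gamma\cdot s(x)\,s'(y)\prod_{j,l}(x_j-y_l),\qquad\gamma\in\mathbb Z\setminus\{0\}.$$
Here $s$ and $s'$ are irreducible characters of $GL(m-k)$ and $GL(n-k)$.

We evaluate at the numbers $q^{2a}$ with $a\in A_\lambda\setminus B_\lambda$, and $q^{2b}$ with $b\in B_\lambda\setminus A_\lambda$. The product is non-zero, since these two sets are disjoint and $q$ is not a root of unity.

If $L(\mu)=Z_k$, then $s$ and $s'$ are one-dimensional characters by (5), so their values are non-zero. If $L(\lambda)=Z_k$, then (5) shows that $s$ and $s'$ are evaluated on geometric progressions with ratio $q^2$. Up to powers of $q$, their values are quantum dimensions. These are non-zero by Weyl's formula. ∎

We can now prove the generalized Kac–Wakimoto conjecture for $U_q(\mathfrak{gl}(m|n))$.

**Theorem 4.5.** *Let $q$ not be a root of unity, and let $L,M\in\mathcal F_q$ be simple modules of atypicalities $k,l$.*

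*(i) The ideal $\mathcal I_L$ has a non-zero trace, unique up to a scalar.*

*(ii) $M\in\mathcal I_L$ if and only if $l\le k$.*

*(iii) For $M\in\mathcal I_L$, we have $\mathsf d(M)\ne0$ if and only if $l=k$. In that case, with the normalization $\mathsf d(Z_k)=1$,*
$$\mathsf d(M)=\frac{\omega_{Z_k}(M)}{\omega_M(Z_k)}.$$

*Proof.* By Lemma 4.4 and (3), $\mathcal I_L=\mathcal I_{Z_k}$ and $\mathcal I_M=\mathcal I_{Z_l}$. Since $Z_k\otimes Z_k$ is multiplicity free, (i) follows from 4.3(i).

We know that $\mathcal I_{Z_0}\subset\dots\subset\mathcal I_{Z_r}$. For $j\ge1$, the classical modules killed by $DS_j$ form a thick ideal of $\underline{\mathcal F}_1$ [13]. It contains the classical $Z_{j-1}$ but not the classical $Z_j$.

By the proof of Theorem 4.2, its inverse image under $\Theta$ is a thick ideal. As $\Theta$ preserves the labels of simple modules, this ideal contains $Z_{j-1}$ but not $Z_j$. Hence all the inclusions above are strict, which proves (ii).

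If $l=k$, cyclicity of the trace gives
$$\mathsf d(M)\,\omega_M(Z_k)=\mathsf t_{M\otimes Z_k}(c_{Z_k,M}c_{M,Z_k})=\mathsf t_{Z_k\otimes M}(c_{M,Z_k}c_{Z_k,M})=\mathsf d(Z_k)\,\omega_{Z_k}(M).$$
This is the stated formula, and $\mathsf d(M)\ne0$ by Lemma 4.4.

Conversely, let $M\in\mathcal I_L$ and $\mathsf d(M)\ne0$. Choose $f:M\to Z_k\otimes X$ and $g:Z_k\otimes X\to M$ with $gf=\mathrm{id}$. Then
$$\mathsf t_{Z_k}(\operatorname{ptr}_X(fg))=\mathsf d(M)\ne0.$$
So $\operatorname{ptr}_X(fg)$ is an automorphism of the simple module $Z_k$. It factors through $M\otimes X^*$, whence $Z_k\in\mathcal I_M$. By (ii), $k\le l$, and so $k=l$. ∎
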